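\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\cs}{\mathcal S}
\newcommand{\cv}{\mathcal V}
\newcommand{\cw}{\mathcal W}
\newcommand{\ox}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\rev}{^{\mathrm{rev}}}
\newcommand{\Mod}{\mathbf{Mod}\text{-}}
\newcommand{\Comod}{\mathbf{Comod}\text{-}}

\begin{document}

\title{Classifying braidings on skew monoidal categories}
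\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourke and Lack identified the braidings on the skew monoidal category of a monoidal comonad with the braidings on its category of coalgebras, under a generation hypothesis on the unit object. We show that no hypothesis is needed. This is one case of a theorem about actions of monoidal categories, which also classifies the braidings on the skew monoidal category of an arbitrary bialgebroid. We then prove that every braided skew monoidal category comes from an action of a braided monoidal category, and give conditions under which one canonical monoidal category accounts for all the braidings. An example shows that in general no single acting category does so, and that the Yang--Baxter axiom is independent of the other axioms for a braiding.
\end{abstract}

\maketitle

\section{Introduction}

In a skew monoidal category \cite{Sz-skew}, the structure maps
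\[ a\colon (XY)Z\to X(YZ),\qquad \ell\colon IX\to X,\qquad r\colon X\to XI \]
need not be invertible. Bourke and Lack \cite{BL} found that the appropriate notion of braiding in this setting is a natural isomorphism
\[ s\colon (XA)B\to (XB)A \]
subject to four axioms. One would like to describe such braidings in terms of ordinary ones \cite{JS}.

The basic result of this kind concerns a monoidal comonad $G$ on a monoidal category $\cc$. There is a skew monoidal structure $\cc[G]$ on $\cc$ with product $X\ox GY$, and a monoidal structure on the category $\cc^G$ of coalgebras. By \cite[Theorem~4.5]{BL}, braidings on $\cc[G]$ are in bijection with braidings on $\cc^G$, provided that for all $X$ and $A$ the maps $x\ox 1\colon I\ox A\to X\ox A$, with $x\colon I\to X$, are jointly epimorphic. This covers bialgebras over a commutative ring. It excludes categories, chain complexes and graded vector spaces, and in general it excludes bimodules over a noncommutative ring.

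We shall prove in Theorem~\ref{thm:comonad} that the bijection holds for \emph{every} monoidal comonad on \emph{every} monoidal category. The point is that one of the four axioms already determines $s$ from its components at $X=I$.

This does not yet deal with the examples for which skew monoidal categories were introduced. A bialgebroid $H$ over a ring $R$ gives a skew monoidal structure on the category of right $R$-modules \cite{Sz-skew}, where there is no underlying monoidal structure to warp. We therefore work with an action of a monoidal category $\cm$ on a category $\cc$, and an object $K\in\cc$ for which $K.-\colon\cm\to\cc$ has a right adjoint $Q$. Proch\'azkov\'a \cite{Pr}, extending work of Szlach\'anyi \cite{Sz-act}, showed that $X.QY$ is a skew monoidal product on $\cc$, and that each braiding on $\cm$ induces a braiding for it. Our main result, Theorem~\ref{thm:main}, says that this assignment is bijective under a descent condition and a regularity condition. Both conditions are automatic for monoidal comonads. They are also automatic for bialgebroids, with no flatness or finiteness assumption: by Theorem~\ref{thm:bialgebroid}, braidings on the skew monoidal category of $H$ correspond to braidings on $H$-modules, and braidings on its reverse correspond to braidings on $H$-comodules.

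It is then natural to ask whether the braidings on an arbitrary skew monoidal category are classified in this way. Theorem~\ref{thm:general} shows that each individual braiding does come from an action of a braided monoidal category. It also shows that a single canonical monoidal category classifies all of them under either of two cancellation conditions, which between them cover the bialgebraic and the 2-categorical examples of \cite{BL}. Without some condition the answer is no: Theorem~\ref{thm:counter} gives two symmetries on a closed skew monoidal category which cannot be induced from the same acting category. The same example shows that the generation hypothesis cannot be removed from \cite[Proposition~4.3]{BL}, on general skew cowarpings, and that the Yang--Baxter axiom does not follow from the other three.

Section~\ref{sect:actions} contains the definitions and a naturality lemma used throughout. The main theorem is proved in Section~\ref{sect:descent}, and applied to comonads and bialgebroids in Section~\ref{sect:examples}. Section~\ref{sect:general} treats general skew monoidal categories, and Section~\ref{sect:counter} gives the counterexample. Numbered references to \cite{BL} are to the arXiv version.

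\section{Braidings and actions}\label{sect:actions}

Our skew monoidal categories are left skew unless otherwise stated. Thus $a$, $\ell$ and $r$ satisfy the pentagon equation $(1a)\circ a\circ(a1)=a\circ a$, together with
\begin{equation}\label{eq:skew}
a\circ r=1r,\qquad \ell\circ a=\ell 1,\qquad (1\ell)\circ a\circ(r1)=1,\qquad \ell_I\circ r_I=1 .
\end{equation}

\begin{definition}[\cite{BL}]
A \emph{braiding} on a skew monoidal category is a natural isomorphism $s_{X,A,B}\colon (XA)B\to(XB)A$ satisfying the following equations between maps with domain $((XA)B)C$:
\begin{align}
(s1)\circ s\circ (s1)&=s\circ(s1)\circ s, \label{B1}\\
s\circ a&=(a1)\circ s\circ(s1), \label{B2}\\
s\circ(a1)&=a\circ(s1)\circ s, \label{B3}\\
(1s)\circ a\circ(a1)&=a\circ(a1)\circ s. \label{B4}
\end{align}
It is a \emph{symmetry} if $s\circ s=1$.
\end{definition}

We call \eqref{B1} the \emph{Yang--Baxter axiom}. A natural isomorphism satisfying \eqref{B2}--\eqref{B4} will be called a \emph{prebraiding}.

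\subsection{Adjoint actions}

Let $\cm$ be a monoidal category with unit $J$, acting on the right of a category $\cc$. We denote the action by $X.V$. By coherence we may suppress the constraints of $\cm$ and of the action, so that $(X.V).W=X.(V\ox W)$ and $X.J=X$.

\begin{definition}
An \emph{adjoint action} is such an action, together with an object $K\in\cc$ and a right adjoint $Q$ to the functor $U=K.-\colon\cm\to\cc$. We write $\eta$ and $\epsilon$ for the unit and counit.
\end{definition}

Note that $U(V\ox W)=UV.W$. Let $\theta_{A,W}\colon QA\ox W\to Q(A.W)$ be the transpose of $\epsilon_A.W$. It is natural in $A$ and $W$, and on transposing one sees that $\theta_{A,J}=1$ and
\begin{align}
\theta_{A.W,W'}\circ(\theta_{A,W}\ox 1)&=\theta_{A,W\ox W'}, \label{eq:theta1}\\
\theta_{UV,W}\circ(\eta_V\ox 1)&=\eta_{V\ox W}. \label{eq:theta2}
\end{align}
Put
\[ u=\eta_J\colon J\to QK,\qquad v_{A,B}=\theta_{A,QB}\colon QA\ox QB\to Q(A.QB). \]
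There is a skew monoidal structure $\cc[Q]$ on $\cc$ with product $X*A=X.QA$, unit $K$, and structure maps
\[ a=X.v,\qquad \ell=\epsilon,\qquad r=X.u. \]
This is \cite[Theorem~3.1]{Pr}, in the version for right actions and right adjoints.

\subsection{Exchange operators}

Fix an adjoint action.

\begin{definition}
An \emph{exchange operator} is a family of isomorphisms $y_{A,B}\colon QA\ox QB\to QB\ox QA$ in $\cm$, natural in $A,B\in\cc$, such that
\begin{align}
y_{A,B.QC}\circ(1\ox v_{B,C})&=(v_{B,C}\ox1)\circ(1\ox y_{A,C})\circ(y_{A,B}\ox1), \label{Y1}\\
y_{A.QB,C}\circ(v_{A,B}\ox1)&=(1\ox v_{A,B})\circ(y_{A,C}\ox1)\circ(1\ox y_{B,C}). \label{Y2}
\end{align}
\end{definition}

These are the analogues in $\cm$ of two of the axioms in \cite[Proposition~4.1]{BL}. If $y$ is an exchange operator then so is $y'_{A,B}=y_{B,A}^{-1}$, since passing to $y'$ interchanges the two equations.

An exchange operator gives a prebraiding $s_{X,A,B}=X.y_{A,B}$ on $\cc[Q]$. Indeed \eqref{B2} and \eqref{B3} follow from \eqref{Y1} and \eqref{Y2}, while \eqref{B4} follows from \eqref{eq:theta1} and the naturality of $\theta$. A braiding $c$ on $\cm$ restricts to an exchange operator $y_{A,B}=c_{QA,QB}$ which satisfies the Yang--Baxter equation. It therefore \emph{induces} a braiding
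\begin{equation}\label{eq:induced}
s_{X,A,B}=X.c_{QA,QB}
\end{equation}
on $\cc[Q]$, as in \cite[Proposition~6.2]{Pr}.

For the rest of this section, let $y$ be an exchange operator. The next lemma corresponds to \cite[Proposition~2.8]{BL}.

\begin{lemma}\label{lem:unit}
We have $y_{A,K}\circ(1\ox u)=u\ox1$.
\end{lemma}

\begin{proof}
Call the left side $t$. Take $B=C=K$ in \eqref{Y1} and precompose with $1\ox1\ox u$. Since $v_{K,K}\circ(1\ox u)=QUu$, naturality of $y$ gives
\[ (QUu\ox 1)\circ y_{A,K}=(v_{K,K}\ox1)\circ(1\ox t)\circ y_{A,K}. \]
Cancel $y_{A,K}$, precompose with $u\ox1$, and postcompose with $Q\epsilon_K\ox1$. The left side becomes $u\ox 1$, because $\epsilon_K\circ Uu=1$. By \eqref{eq:theta2} the right side becomes $((Q\epsilon_K\circ\eta_{QK})\ox1)\circ t=t$.
\end{proof}

For a possibly empty list $\ol A=(A_1,\ldots,A_n)$ of objects of $\cc$, write $Q\ol A=QA_1\ox\cdots\ox QA_n$. By the interchange law, $y$ extends uniquely to isomorphisms $y_{\ol A,\ol B}\colon Q\ol A\ox Q\ol B\to Q\ol B\ox Q\ol A$ which are identities if either list is empty, and satisfy
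\begin{equation}\label{eq:lists}
\begin{aligned}
y_{\ol A,\ol B\,\ol C}&=(1\ox y_{\ol A,\ol C})\circ(y_{\ol A,\ol B}\ox1),\\
y_{\ol A\,\ol B,\ol C}&=(y_{\ol A,\ol C}\ox1)\circ(1\ox y_{\ol B,\ol C}).
\end{aligned}
\end{equation}
Say that a morphism $f\colon Q\ol A\to Q\ol B$ of $\cm$ \emph{slides} if, for every object $C\in\cc$,
\begin{equation}\label{eq:slide}
y_{C,\ol B}\circ(1\ox f)=(f\ox1)\circ y_{C,\ol A},\qquad
y_{\ol B,C}\circ(f\ox1)=(1\ox f)\circ y_{\ol A,C}.
\end{equation}
The second equation is equivalent to the first equation for $y'$. Morphisms which slide are closed under composition, tensor product and inverses. The maps $y_{A,B}$ all slide just when $y$ satisfies the Yang--Baxter equation.

\begin{lemma}\label{lem:slide}
Every morphism $f\colon Q\ol A\to QB$ whose codomain has length one slides.
\end{lemma}

\begin{proof}
Maps of the form $Qg$ slide by naturality of $y$. The maps $v$ slide by \eqref{Y1} and \eqref{Y2}, and $u$ slides by Lemma~\ref{lem:unit} applied to $y$ and $y'$. Now \eqref{eq:theta2} gives
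\[ \eta_{Q\ol A\ox QC}=v_{UQ\ol A,C}\circ(\eta_{Q\ol A}\ox1), \]
so every $\eta_{Q\ol A}$ slides, by induction on the length of $\ol A$. Finally $f=Qg\circ\eta_{Q\ol A}$, where $g$ is the transpose of $f$.
\end{proof}

\section{Actions of descent type}\label{sect:descent}

Consider an adjoint action. We call $f\colon UV\to UW$ a \emph{coalgebra map} if $UQf\circ U\eta_V=U\eta_W\circ f$. Each $V\in\cm$ has a \emph{canonical fork}
\[ \xymatrix@C3pc{ V\ar[r]^-{\eta_V} & QUV \ar@<.6ex>[r]^-{QU\eta_V}\ar@<-.6ex>[r]_-{\eta_{QUV}} & QUQUV, } \]
which $U$ sends to a split equalizer.

\begin{definition}\label{def:regular}
The action is \emph{of descent type} if the comparison functor from $\cm$ to the category of $UQ$-coalgebras is fully faithful. Explicitly, $U$ is faithful and every coalgebra map $UV\to UW$ is in its image.

The action is \emph{regular} if there is a full subcategory $\cd$ of $\cc$ such that, for each $V\in\cm$:
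\begin{enumerate}[(i)]
\item if $Y\in\cd$, then $Y.-$ sends the canonical fork of $V$ to an equalizer;
\item each of the endofunctors
\[ Y\mapsto Y.V,\qquad Y\mapsto UV.QY,\qquad Y\mapsto UQY.V \]
of $\cc$ is the left Kan extension of its restriction to $\cd$.
\end{enumerate}
\end{definition}

Condition (ii) says that a natural transformation from one of these functors to any endofunctor of $\cc$, given on $\cd$, extends uniquely to $\cc$. It is vacuous when $\cd=\cc$. We need a smaller $\cd$ only for comodules over a bialgebroid.

\begin{theorem}\label{thm:main}
For a regular adjoint action of descent type, the assignment \eqref{eq:induced} is a bijection between braidings on $\cm$ and braidings on $\cc[Q]$. It restricts to a bijection between symmetries. Moreover, every prebraiding on $\cc[Q]$ is a braiding.
\end{theorem}

The proof is divided between two propositions, in both of which the hypotheses of the theorem are in force.

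\begin{proposition}\label{prop:restrict}
Every prebraiding $s$ on $\cc[Q]$ has the form $X.y$ for a unique exchange operator $y$.
\end{proposition}

\begin{proof}
By \eqref{eq:theta1}, the axiom \eqref{B4} reads
\[ (X.Qs_{A,B,C})\circ(X.\theta_{A,QB\ox QC})=(X.\theta_{A,QC\ox QB})\circ s_{X.QA,B,C}. \]
Take $A=K$ and precompose with $X.(u\ox QB\ox QC)$. By \eqref{eq:theta2} and the naturality of $s$ in its first variable, we obtain
\begin{equation}\label{eq:key}
(X.Qs_{K,B,C})\circ(X.\eta_{QB\ox QC})=(X.\eta_{QC\ox QB})\circ s_{X,B,C}.
\end{equation}

The case $X=K$ says that $s_{K,B,C}$ is a coalgebra map. Hence $s_{K,B,C}=Uy_{B,C}$ for a unique $y_{B,C}$. This is natural since $U$ is faithful, and invertible since the inverse of a coalgebra map is a coalgebra map. By naturality of $\eta$, equation \eqref{eq:key} now becomes
\[ (X.\eta_{QC\ox QB})\circ(X.y_{B,C})=(X.\eta_{QC\ox QB})\circ s_{X,B,C}. \]
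So $s_{X,B,C}=X.y_{B,C}$ for $X\in\cd$ by (i), and then for all $X$ by (ii).

Finally, \eqref{B2} and \eqref{B3} with $X=K$ are the images under the faithful functor $U$ of \eqref{Y1} and \eqref{Y2}.
\end{proof}

\begin{proposition}\label{prop:extend}
Every exchange operator $y$ is the restriction of a unique braiding on $\cm$.
\end{proposition}

For coalgebras of a monoidal comonad, the corresponding extension in \cite[Theorem~4.4]{BL} uses the fact that the tensor product of two canonical forks is a split equalizer in $\cc$. We do not know this in advance. Instead we first build the braiding in $\cc$, using a two-variable form of it similar to the R-matrices of \cite{BV}, and obtain the splittings afterwards.

\begin{proof}
\emph{Step 1: construction in $\cc$.} For $V\in\cm$ and $Y\in\cc$, let $\tau_{V,Y}$ be the composite
\[ \xymatrix@C2.5pc{ UV.QY \ar[r]^-{U(\eta_V\ox1)} & U(QUV\ox QY)\ar[r]^-{Uy} & UQY.QUV \ar[r]^-{\epsilon_Y.1} & Y.QUV. } \]
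It is natural in $V$ and $Y$. The parallel maps in the canonical fork of $V$ slide, by Lemma~\ref{lem:slide}, and so $\tau_{V,Y}$ equalizes $Y.QU\eta_V$ and $Y.\eta_{QUV}$. For $Y\in\cd$, condition (i) gives a unique $\sigma_{V,Y}\colon UV.QY\to Y.V$ with
\begin{equation}\label{eq:sigma}
(Y.\eta_V)\circ\sigma_{V,Y}=\tau_{V,Y},
\end{equation}
and this is natural in $V\in\cm$ and $Y\in\cd$. By (ii) it extends uniquely to a family natural in $Y\in\cc$. Equation \eqref{eq:sigma} and naturality in $V$ continue to hold, by the uniqueness in (ii). Define
\[ c_{V,W}=\sigma_{V,UW}\circ(UV.\eta_W)\colon U(V\ox W)\to U(W\ox V), \]
which is natural in $V,W\in\cm$.

\emph{Step 2: comparison with $y$.} Put $g=y_{UV,UW}\circ(\eta_V\ox\eta_W)$. We claim that
\begin{equation}\label{eq:compare}
U(\eta_W\ox\eta_V)\circ c_{V,W}=Ug.
\end{equation}
By Lemma~\ref{lem:slide} we have $(QU\eta_W\ox1)\circ g=(\eta_{QUW}\ox1)\circ g$. Thus, using \eqref{eq:sigma}, naturality of $\epsilon$, and a triangle identity,
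\begin{align*}
U(\eta_W\ox\eta_V)\circ c_{V,W}&=((U\eta_W\circ\epsilon_{UW}).QUV)\circ Ug\\
&=((\epsilon_{UQUW}\circ UQU\eta_W).QUV)\circ Ug\\
&=((\epsilon_{UQUW}\circ U\eta_{QUW}).QUV)\circ Ug=Ug.
\end{align*}
If $V=QA$ and $W=QB$, then $g=(\eta_{QB}\ox\eta_{QA})\circ y_{A,B}$ by Lemma~\ref{lem:slide}, and $\eta_{QB}\ox\eta_{QA}$ has retraction $Q\epsilon_B\ox Q\epsilon_A$. Hence
\begin{equation}\label{eq:cofree}
c_{QA,QB}=Uy_{A,B}.
\end{equation}

\emph{Step 3: invertibility.} Construct $c'$ from $y'$ in the same way. We claim that
\begin{equation}\label{eq:inverse}
\sigma_{V,Y}\circ c'_{QY,V}=\epsilon_Y.V\colon UQY.V\to Y.V.
\end{equation}
Both sides are natural in $Y$. By (ii) we may suppose that $Y\in\cd$, and by (i) we may then postcompose with $Y.\eta_V$. Naturality of $c'$, together with \eqref{eq:cofree} for $c'$, gives
\begin{align*}
\tau_{V,Y}\circ c'_{QY,V}&=(\epsilon_Y.QUV)\circ Uy_{UV,Y}\circ Uy'_{Y,UV}\circ U(1\ox\eta_V)\\
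&=(Y.\eta_V)\circ(\epsilon_Y.V),
\end{align*}
which proves \eqref{eq:inverse}. It follows that
\[ c_{V,W}\circ c'_{W,V}=\sigma_{V,UW}\circ c'_{QUW,V}\circ(U\eta_W.V)=(\epsilon_{UW}\circ U\eta_W).V=1. \]
Interchanging $y$ and $y'$ shows that the other composite is also the identity.

\emph{Step 4: lifting to $\cm$.} The map $U(\eta_V\ox W)=U\eta_V.W$ is split monic. By the natural isomorphism $c$, so is $U(W\ox\eta_V)$, and hence so is $U(W\ox\eta_V\ox W')$ for any $W'$. Thus $U$ sends every tensor product of components of $\eta$ and identities to a split monomorphism. Since $U$ is faithful, every such tensor product is monic in $\cm$.

Let $m=\eta_W\ox\eta_V$, so that $Um\circ c_{V,W}=Ug$ by \eqref{eq:compare}. Since $Um$ and $Ug$ are coalgebra maps,
\[ UQUm\circ U\eta_{W\ox V}\circ c_{V,W}=U\eta_{QUW\ox QUV}\circ Ug=UQUm\circ UQc_{V,W}\circ U\eta_{V\ox W}. \]
As $UQUm$ is split monic, $c_{V,W}$ is a coalgebra map. Therefore $c$ and $c'$ lift uniquely to mutually inverse natural transformations in $\cm$, for which we keep the same names. We now have $c_{QA,QB}=y_{A,B}$.

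\emph{Step 5: the braid axioms.} Consider the axiom
\[ c_{V,W\ox W'}=(1\ox c_{V,W'})\circ(c_{V,W}\ox1). \]
Both sides are natural and $\eta_W\ox\eta_{W'}\ox\eta_V$ is monic, so it suffices to treat $V=QA$, $W=QB$, $W'=QC$. The right side is then $y_{A,(B,C)}$. Put $D=U(QB\ox QC)$ and $h=\eta_{QB\ox QC}\colon QB\ox QC\to QD$. By naturality of $c$ and Lemma~\ref{lem:slide},
\[ (h\ox1)\circ c_{QA,QB\ox QC}=y_{A,D}\circ(1\ox h)=(h\ox1)\circ y_{A,(B,C)}, \]
and we may cancel $h\ox 1$. The other braid axiom for $c$ is equivalent to this one for $c'$. So $c$ is a braiding.

Any braiding $\tilde c$ restricting to $y$ satisfies $m\circ\tilde c_{V,W}=g$ by naturality. Since $m$ is monic, $\tilde c=c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two propositions show that \eqref{eq:induced} is a bijection from braidings on $\cm$ to prebraidings on $\cc[Q]$, and we already know that its values are braidings. Finally, $s$ is a symmetry just when $y=y'$. By uniqueness of extensions, this holds just when $c=c'$, that is, when $c$ is a symmetry.
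\end{proof}

\begin{remark}
Neither hypothesis can be omitted. The category of graded complex vector spaces has many braidings, and has a regular adjoint action on the terminal category, which has only one. For regularity, see Theorem~\ref{thm:counter}(1).
\end{remark}

\section{Monoidal comonads and bialgebroids}\label{sect:examples}

\subsection{Monoidal comonads}

Let $(G,\delta,\epsilon,G_2,G_0)$ be a monoidal comonad on a monoidal category $\cc$. The skew monoidal category $\cc[G]$ has product $X\ox GA$ and unit $I$, with
\[ a=1\ox(G_2\circ(1\ox\delta)),\qquad \ell=\epsilon,\qquad r=1\ox G_0. \]
A \emph{braiding on $G$} is a natural isomorphism $y\colon GA\ox GB\to GB\ox GA$ in $\cc$ for which $1\ox y$ is a braiding on $\cc[G]$. Four equations expressing this are given in \cite[Proposition~4.1]{BL}.

\begin{theorem}\label{thm:comonad}
For any monoidal comonad $G$ on any monoidal category $\cc$, there are bijections between
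\begin{enumerate}
\item braidings on $G$;
\item braidings on the monoidal category $\cc^G$;
\item braidings on the skew monoidal category $\cc[G]$.
\end{enumerate}
Symmetries correspond to symmetries, and the Yang--Baxter axiom for $\cc[G]$ follows from the other three.
\end{theorem}

\begin{proof}
Let $\cm=\cc^G$ act on $\cc$ by tensoring with the underlying object, and take $K=I$. Then $U$ is the forgetful functor and $Q$ is the cofree functor, so the action is of descent type. The functor $X.-=X\ox U-$ sends each canonical fork to a split equalizer, so the action is regular with $\cd=\cc$.

The coalgebra map $G_2\circ(1\ox\delta)$ has transpose $\epsilon\ox1$, and so it is $v$. Also $u=G_0$. Thus $\cc[Q]=\cc[G]$, and Theorem~\ref{thm:main} gives the bijection between (2) and (3) and the last sentence. It also shows that every braiding on $\cc[G]$ has the form $1\ox y$, where $y$ is recovered on taking $X=I$. This gives the bijection between (1) and (3).
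\end{proof}

The bijection between (1) and (2) is \cite[Theorem~4.4]{BL}; compare \cite[Theorem~8.5]{BV}. What is new is that (3) can always be included. In particular, for a bialgebra $B$ in any braided monoidal category $\cv$, braidings on the skew monoidal category with product $X\ox B\ox Y$ correspond to braidings on the category of $B$-comodules. This applies, for instance, to differential graded bialgebras.

\subsection{Duality}\label{sect:duality}

A \emph{right} skew monoidal category is the opposite of a left skew one, and a braiding on it means a braiding on that left skew category. Suppose that $\cm$ acts on $\cc$ and that $U=K.-$ has a \emph{left} adjoint $T$. Then the action of $\cm\op$ on $\cc\op$ is adjoint, and so $X.TA$ is a right skew monoidal product on $\cc$.

By Theorem~\ref{thm:main}, its braidings correspond to braidings on $\cm$ whenever $U$ is monadic and each $X.-$ preserves the canonical coequalizers
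\[ TUTUV\rightrightarrows TUV\to V. \]
In particular this holds for the algebras of any opmonoidal monad on any monoidal category.

\subsection{Bialgebroids}

Let $H$ be a right bialgebroid over a ring $R$, with source $\mathsf s$, target $\mathsf t$, counit $\pi$, and comultiplication $h\mapsto h_{1}\ox h_{2}$. We use the following standard facts \cite{Sch}, \cite[Section~3]{Bohm}.

A right $H$-module is an $R$-bimodule via $p\cdot x\cdot q=x\,\mathsf s(q)\mathsf t(p)$. The category $\Mod H$ is monoidal under $\ox_R$, with the diagonal action.

A right $H$-comodule is a right $R$-module $V$ with a coaction $x\mapsto x_0\ox x_1$ of the $R$-coring $H$. It is an $R$-bimodule via $p\cdot x=x_0\cdot\pi(\mathsf s(p)x_1)$, and then $p\cdot x_0\ox x_1=x_0\ox\mathsf t(p)x_1$. The category $\Comod H$ is monoidal under $\ox_R$, with coaction $x\ox z\mapsto x_0\ox z_0\ox x_1z_1$.

Szlach\'anyi \cite[Section~3]{Sz-skew} defines a right skew monoidal structure $\cs(H)$ on $\Mod R$, with unit $R$. The product $X\star Y$ is generated by elements $[x,y,h]$, additive in each entry, with
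\begin{gather*}
[xp,y,h]=[x,y,h\mathsf t(p)],\qquad [x,yp,h]=[x,y,\mathsf s(p)h],\\
[x,y,h]p=[x,y,h\mathsf s(p)].
\end{gather*}
The structure maps are
\begin{equation}\label{eq:Sz}
\begin{gathered}
{[x,[y,z,g],h]}\mapsto[[x,y,h_1],z,gh_2],\\
x\mapsto[1,x,1],\qquad [x,p,h]\mapsto x\,\pi(\mathsf s(p)h).
\end{gathered}
\end{equation}
He proves that the closed right skew monoidal structures on $\Mod R$ with unit $R$ are precisely these. Reversing the product gives a left skew monoidal category $\cs(H)\rev$. So there are two kinds of braiding to classify, of the forms
\[ (X\star A)\star B\cong(X\star B)\star A\qquad\text{and}\qquad B\star(A\star X)\cong A\star(B\star X). \]

\begin{theorem}\label{thm:bialgebroid}
For any right bialgebroid $H$ over any ring $R$, there are bijections
\begin{enumerate}
\item between braidings on $\cs(H)$ and braidings on $\Mod H$;
\item between braidings on $\cs(H)\rev$ and braidings on $\Comod H$.
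\end{enumerate}
In each case symmetries correspond to symmetries.
\end{theorem}

\begin{proof}
Both monoidal categories act on $\cc=\Mod R$ by $X.V=X\ox_RV$. With $K=R$, the functor $U$ is the forgetful functor.

(1) Here $U$ is monadic. Its left adjoint is $TY=Y\ox_RH$, formed using left multiplication by $\mathsf s$. Thus $X.TY=X\star Y$. The dual of $v$ is the $H$-linear map $T(Y.TZ)\to TY\ox_R TZ$ given by
\[ (y\ox(z\ox g))\ox h\mapsto(y\ox h_1)\ox(z\ox gh_2). \]
This gives the associativity map in \eqref{eq:Sz}. The other two maps in \eqref{eq:Sz} come from the unit $X\to UTX$ and the action map $TR\to R$. The canonical coequalizers in $\Mod H$ are coequalizers of $R$-bimodules, and so are preserved by $X\ox_R-$. Now apply Section~\ref{sect:duality}.

(2) Here $U$ is comonadic. Its right adjoint is $QY=Y\ox_RH$, formed using right multiplication by $\mathsf t$, and the induced left action on $QY$ is $p\cdot(y\ox h)=y\ox\mathsf s(p)h$. Thus $x\ox(y\ox h)\mapsto[y,x,h]$ identifies $X.QY$ with $Y\star X$. The map $v$ is the coaction followed by $Q(\epsilon.1)$, so
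\begin{align*}
v((y\ox g)\ox(z\ox h))&=(y\pi(g_1)\ox(z\ox h_1))\ox g_2h_2\\
&=(y\ox(z\ox h_1))\ox g_2\mathsf t(\pi(g_1))h_2\\
&=(y\ox(z\ox h_1))\ox gh_2 .
\end{align*}
Also $u(1)=1\ox1$ and $\epsilon(y\ox h)=y\pi(h)$. Comparing with \eqref{eq:Sz}, we see that $\cc[Q]\cong\cs(H)\rev$.

It remains to check regularity. Let $\cd$ consist of the modules $R^n$ for $n\ge0$. Since $R^n.V\cong(UV)^n$ naturally in $V$, the functor $R^n.-$ sends canonical forks to split equalizers. This gives (i). Colimits of modules and bimodules are formed as in abelian groups, so the three functors in (ii) preserve colimits. Since $\cd$ is small and dense in $\Mod R$, they are the left Kan extensions of their restrictions. Theorem~\ref{thm:main} now applies.
\end{proof}

Part (2) is where the freedom to choose $\cd$ matters. Without flatness, $\Comod H$ need not arise from a monoidal comonad on bimodules; see the introduction to \cite{Sz-skew}.

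\begin{remark}
For a braiding $s$ on $\cs(H)\rev$, the component $s_{R,R,R}$ is an automorphism of $H\ox_RH$. Define
\[ \rho(g,h)=\pi\big((\epsilon_R.H)\,s_{R,R,R}(g\ox h)\big)\in R. \]
Applying $\epsilon_{UV}$ to \eqref{eq:sigma} with $Y=R$, and using naturality of $y$ with respect to maps $R\to UV$, gives $\sigma_{V,R}(x\ox h)=x_0\cdot\rho(x_1,h)$. By naturality of $\sigma$ with respect to maps $R\to UW$, the braiding on comodules is therefore
\[ c_{V,W}(x\ox z)=z_0\ox x_0\cdot\rho(x_1,z_1). \]
This is the familiar formula for a coquasitriangular bialgebra, the case treated in \cite[Theorem~4.7]{BL}. For R-matrices and R-forms on bialgebroids, and the braidings which they induce on modules and comodules, see \cite{DM} and \cite{Shi}.
\end{remark}

\section{General skew monoidal categories}\label{sect:general}

Now let $\cc$ be any skew monoidal category. We construct a canonical adjoint action which induces it. The construction adapts the strictification of a monoidal category by endofunctors \cite{JS}; the skew monoidal functor from $\cc$ to its endofunctor category already appears in \cite[Section~2]{Sz-skew}.

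For a list $\ol A$, write $X\ol A$ for the left-bracketed product $(\cdots(XA_1)\cdots)A_n$. Define $a^{\ol A}_{X,Y}\colon(XY)\ol A\to X(Y\ol A)$ to be the identity for the empty list, and otherwise by
\[ a^{\ol AB}_{X,Y}=a_{X,Y\ol A,B}\circ(a^{\ol A}_{X,Y}B). \]

Let $\cw(\cc)$ be the (possibly large) category whose objects are lists, and whose morphisms $f\colon\ol A\to\ol B$ are the natural transformations $f_X\colon X\ol A\to X\ol B$ satisfying
\begin{equation}\label{eq:strong}
a^{\ol B}_{X,Y}\circ f_{XY}=(Xf_Y)\circ a^{\ol A}_{X,Y}.
\end{equation}
We have $a^{\ol A\,\ol B}_{X,Y}=a^{\ol B}_{X,Y\ol A}\circ(a^{\ol A}_{X,Y}\ol B)$, so condition \eqref{eq:strong} is stable under whiskering on either side. Thus $\cw(\cc)$ is strict monoidal under concatenation. It acts on $\cc$ by $X.\ol A=X\ol A$ and $X.f=f_X$.

\begin{proposition}\label{prop:canonical}
With $K=I$ this is an adjoint action, in which $QA$ is the one-term list $(A)$, and $\cc[Q]=\cc$. The exchange operators for it are precisely the prebraidings on $\cc$.
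\end{proposition}

\begin{proof}
For $g\colon A\to B$, the family $Qg=(Xg)_X$ satisfies \eqref{eq:strong} by naturality of $a$. The family $(r_X)_X$ is a morphism $(\,)\to(I)$ by the first equation in \eqref{eq:skew}. The family $(a_{X,A,B})_X$ is a morphism $(A,B)\to(AB)$ by the pentagon. Composing tensor products of these gives a morphism $\eta_{\ol A}\colon\ol A\to(I\ol A)$ with components
\begin{equation}\label{eq:eta}
\xymatrix@C3pc{X\ol A\ar[r]^-{r_X\ol A}&(XI)\ol A\ar[r]^-{a^{\ol A}_{X,I}}&X(I\ol A).}
\end{equation}
It is natural in $\ol A$ by \eqref{eq:strong} with $Y=I$.

Take $\epsilon=\ell$. One triangle identity is the third equation in \eqref{eq:skew}. For the other, the second equation gives $\ell\circ a^{\ol A}_{I,I}=\ell_I\ol A$ by induction, and the fourth then gives $\ell\circ a^{\ol A}_{I,I}\circ(r_I\ol A)=1$.

Clearly $u=(r_X)_X$. The transpose of $(a_{X,A,B})_X$ is $\ell\circ a_{I,A,B}=\ell_AB$, so this morphism is $v$. Hence $\cc[Q]=\cc$.

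Finally, \eqref{B4} says exactly that $(s_{X,A,B})_X$ is a morphism $(A,B)\to(B,A)$ of $\cw(\cc)$. Equations \eqref{B2} and \eqref{B3} then become \eqref{Y1} and \eqref{Y2}.
\end{proof}

\begin{theorem}\label{thm:general}
Let $\cc$ be a skew monoidal category.
\begin{enumerate}
\item Every braiding on $\cc$ is induced, as in \eqref{eq:induced}, by an adjoint action of a braided monoidal category. For a symmetry, the acting category can be taken to be symmetric.
\item Suppose that either
\begin{enumerate}[(a)]
\item the maps $X\ol A\to X(I\ol A)$ of \eqref{eq:eta} are all monic, or
\item the maps $\ell_X\ol A\colon(IX)\ol A\to X\ol A$ are all epic.
\end{enumerate}
Then \eqref{eq:induced} is a bijection between braidings on $\cw(\cc)$ and braidings on $\cc$, restricting to one between symmetries. Moreover, every prebraiding on $\cc$ is a braiding.
\end{enumerate}
\end{theorem}

\begin{proof}
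(1) Regard the braiding as an exchange operator $y$. Let $\cm$ be the monoidal subcategory of $\cw(\cc)$ consisting of all objects and the morphisms which slide. By \eqref{B1} it contains the $y_{A,B}$, and hence all the $y_{\ol A,\ol B}$ and their inverses. By \eqref{eq:lists} and \eqref{eq:slide}, these form a braiding on $\cm$, which is a symmetry if $y=y'$. By Lemma~\ref{lem:slide}, $\cm$ contains every morphism whose codomain has length one. So the adjunction restricts to $\cm$, and gives the same skew monoidal structure on $\cc$.

(2) A braiding on $\cw(\cc)$ is determined by its restriction to one-term lists, so \eqref{eq:induced} is injective. Let $y$ be a prebraiding on $\cc$. We must show that every morphism of $\cw(\cc)$ slides: then $y$ satisfies \eqref{B1}, and the $y_{\ol A,\ol B}$ form a braiding inducing it.

We first show that $U$ is faithful; that is, each $f\colon\ol A\to\ol B$ is determined by $f_I$. Naturality of $\eta$ says that
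\[ (\eta_{\ol B})_X\circ f_X=(Xf_I)\circ(\eta_{\ol A})_X, \]
so $f_I$ determines $f_X$ whenever $(\eta_{\ol B})_X$ is monic. This settles case (a).

In case (b), Lemma~\ref{lem:slide} shows that $QX\ox\eta_{\ol B}$ is isomorphic, as an arrow, to $\eta_{\ol B}\ox QX$. Since $U$ sends the latter to a split monomorphism, the map $(\eta_{\ol B})_{IX}=U(QX\ox\eta_{\ol B})$ is split monic. So $f_I$ determines $f_{IX}$. This in turn determines $f_X$, because $f_X\circ(\ell_X\ol A)=(\ell_X\ol B)\circ f_{IX}$.

Since $U$ is faithful, each $\eta_{\ol B}\ox QC$ is monic. Now $\eta_{\ol B}$ and $\eta_{\ol B}\circ f$ both slide, by Lemma~\ref{lem:slide}, and so
\begin{align*}
(\eta_{\ol B}\ox1)\circ y_{C,\ol B}\circ(1\ox f)&=y_{C,I\ol B}\circ(1\ox(\eta_{\ol B}\circ f))\\
&=(\eta_{\ol B}\ox1)\circ(f\ox1)\circ y_{C,\ol A}.
\end{align*}
Cancelling gives the first equation of \eqref{eq:slide}, and the same argument for $y'$ gives the second. The statement about symmetries follows from \eqref{eq:lists}.
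\end{proof}

\begin{remark}
Condition (a) holds in every $\cc[G]$, where the maps in question are split by the counit. Condition (b) holds if $\cc$ is closed and the $\ell_X$ are epic. In the language of \cite[Section~5]{BL}, condition (b) says that the maps from tight to loose multimaps are injective. It therefore holds for the skew monoidal categories of algebras for pseudo-commutative 2-monads in \cite[Section~6]{BL}, such as that of categories with finite products.
\end{remark}

\section{A counterexample}\label{sect:counter}

Fix a field $k$ and a $k$-vector space $E$. Let $\cm$ be the category of sequences $W=(W_n)_{n\ge0}$ of $\mathbb Z$-graded cochain complexes over $k$, in which $W_0$ and $W_1$ are concentrated in degree zero. We call $n$ the \emph{weight}. This category is symmetric monoidal, with
\[ (W\ox W')_n=\bigoplus_{i+j=n}W_i\ox W'_j. \]
Define $\cv$ in the same way, using graded vector spaces in place of complexes.

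The forgetful functor $U_0\colon\cm\to\cv$ is strong monoidal. It has a right adjoint $Q_0$, which is the identity in weights $0$ and $1$. In weight $n\ge2$ it is the acyclic complex given by
\[ (Q_0A)_n^d=A_n^d\oplus A_n^{d+1},\qquad \partial(x,x')=(x',0). \]
Since $U_0$ is conservative and preserves equalizers, it is comonadic. Thus Theorem~\ref{thm:main} applies, with $\cd=\cv$, to the action $X\ox U_0W$ of $\cm$ on $\cv$.

Let $\cn$ be the monoidal category of $\mathbb Z/2$-graded vector spaces. By the K\"unneth theorem there is a strong monoidal functor
\[ F\colon\cm\to\cn,\qquad FW=\bigoplus_n H^*(W_n)\ox E^{\ox n}, \]
where we forget the cohomological grading and regard $FW$ as purely even. Observe that
\[ FQ_0A=A_0\oplus(A_1\ox E). \]

Let $\cm$ act on $\cc=\cv\times\cn$ by
\[ (X,X').W=(X\ox U_0W,\,X'\ox FW), \]
and take $K=(k,0)$, where $k$ is the unit of $\cv$. Then $UW=(U_0W,0)$ has right adjoint $Q(A,A')=Q_0A$. It is comonadic, because any $UQ$-coalgebra has second component zero. The skew monoidal category $\cc[Q]$ has product
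\[ (X,X')*(A,A')=\big(X\ox U_0Q_0A,\;X'\ox(A_0\oplus(A_1\ox E))\big). \]
It is closed, since $\cc$ is a product of copies of the category of vector spaces and each $-*(A,A')$ preserves colimits.

\begin{proposition}\label{prop:example}
Prebraidings on $\cc[Q]$ are in bijection with triples $(c,P^0,P^1)$, where $c$ is a braiding on $\cm$, and $P^0$ and $P^1$ are linear automorphisms of $E\ox E$. The Yang--Baxter axiom holds just when both $P^0$ and $P^1$ satisfy
\[ P_{12}P_{23}P_{12}=P_{23}P_{12}P_{23}. \]
The equation $s\circ s=1$ holds just when $c$ is a symmetry and $P^0$ and $P^1$ are involutions.
\end{proposition}

\begin{proof}
A natural isomorphism $s$ at $(X,X')$, $(A,A')$, $(B,B')$ has components $s^\cv$ and $s^\cn$. By naturality, the first depends only on $X,A,B$, and the second only on $X',A,B$. The $\cv$-components of \eqref{B2}--\eqref{B4} say that $s^\cv$ is a prebraiding on $\cv[Q_0]$. By Theorem~\ref{thm:main}, this means that it is induced by a unique braiding $c$ on $\cm$.

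Next use naturality with respect to maps from one-dimensional objects. This shows that $s^\cn$ amounts to a family of linear isomorphisms
\[ P^\gamma_{ij}\colon E^{\ox i}\ox E^{\ox j}\to E^{\ox j}\ox E^{\ox i}\qquad(\gamma\in\mathbb Z/2,\ \ i,j\in\{0,1\}). \]
On the summand involving $X'_\gamma$, $A_i$ and $B_j$, the map $s^\cn$ interchanges $A_i$ with $B_j$ and applies $P^\gamma_{ij}$ to the powers of $E$.

Any prebraiding satisfies $s\circ r=r1$ and $s\circ(r1)=r$, by Lemma~\ref{lem:unit} and Proposition~\ref{prop:canonical}. These equations force $P^\gamma_{ij}$ to be the identity when $i=0$ or $j=0$. Put $P^\gamma=P^\gamma_{11}$. We show that the $\cn$-components of \eqref{B2}--\eqref{B4} impose no further condition.

The $\cn$-component of $a$ comes from
\[ Fv\colon FQ_0A\ox FQ_0B\to FQ_0(A\ox U_0Q_0B). \]
This is the evident identification on summands of total weight at most one, and is zero on the summand of weight two. Consider now the summand of the domain of the axioms in which $A,B,C$ have weights $i,j,l\in\{0,1\}$.

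In \eqref{B2}, both sides vanish if $j+l=2$, and otherwise both are given by $P^\gamma_{i,j+l}$. In \eqref{B3}, both sides vanish if $i+j=2$, and otherwise both are given by $P^\gamma_{i+j,l}$.

In \eqref{B4}, both sides vanish unless $i+j+l\le1$. In that case $s^\cn$ is the ordinary interchange of tensor factors. So is the relevant part of $s^\cv$. Indeed $c$ preserves the weight decompositions by naturality. It is the ordinary interchange when one argument has weight zero, since that argument is then a sum of copies of the unit. Thus \eqref{B4} holds.

The $\cv$-component of \eqref{B1} always holds. Its $\cn$-component is trivial if one of $i,j,l$ is zero. For $i=j=l=1$ it is the Yang--Baxter equation for $P^\gamma$. The last assertion is immediate.
\end{proof}

Thus every invertible solution of the Yang--Baxter equation, on any vector space, occurs in a braiding of this kind.

Recall from \cite{LS} and \cite[Section~4.1]{BL} that a \emph{skew cowarping} on a monoidal category consists of an endofunctor $\tilde Q$, an object $K$, and maps
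\[ v\colon\tilde QA\ox\tilde QB\to\tilde Q(A\ox\tilde QB),\qquad v_0\colon I\to\tilde QK,\qquad \kappa\colon K\ox\tilde QA\to A. \]
Its axioms say that the product $X\ox\tilde QA$ is skew monoidal, with structure maps $1\ox v$, $\kappa$ and $1\ox v_0$. Monoidal comonads are the case $K=I$.

\begin{theorem}\label{thm:counter}
Take $E=k^2$.
\begin{enumerate}
\item Although $U$ is comonadic, some symmetry on $\cc[Q]$ is not induced by a braiding on $\cm$.
\item The structure $\cc[Q]$ comes from a skew cowarping on a monoidal category, and has a symmetry which is not of the form $1\ox y$.
\item There is a monoidal comonad $G$ on the \emph{skew} monoidal category $\cc[Q]$ such that distinct symmetries on the cowarped structure restrict to the same symmetry on the coalgebras.
\item There are two symmetries on $\cc[Q]$ such that no adjoint action giving this skew monoidal structure induces both of them from braidings on the acting category.
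\item There is a prebraiding on $\cc[Q]$ with $s\circ s=1$ which fails the Yang--Baxter axiom.
\end{enumerate}
\end{theorem}

\begin{proof}
Throughout, $c$ is the usual symmetry on $\cm$, and $\phi$ is the flip on $E\ox E$. Both $1$ and $\phi$ are involutive solutions of the Yang--Baxter equation.

(1), (2) Give $\cc=\cv\times\cn$ the componentwise monoidal structure. The action is by tensoring with the strong monoidal functor $(U_0,F)\colon\cm\to\cc$. So $\tilde Q=(U_0,F)\circ Q$ is a skew cowarping, with the images of $v$ and $u$ and with $\kappa=\epsilon$, and it gives $\cc[Q]$. Any braiding of the form $1\ox y$ has $P^0=P^1$; this includes those induced from $\cm$. Hence the symmetry $(c,1,\phi)$ is not of that form.

(3) Let $G(X,X')=(X,0)$, with the inclusion as counit. This is a strict monoidal idempotent comonad on $\cc[Q]$. The product does not involve the $\cn$-component of its second variable, so cowarping by $G$ leaves the skew monoidal structure unchanged. The category of coalgebras is $\cv[Q_0]$, and restriction to it sends $(c,P^0,P^1)$ to the braiding induced by $c$. So $(c,1,1)$ and $(c,\phi,\phi)$ have the same restriction.

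(4) Suppose that $s$ and $\tilde s$ are induced by braidings $b$ and $\tilde b$ on one acting category. Naturality of $b$ with respect to the components of $\tilde b$, together with a braid axiom for $b$, gives
\[ (b\ox1)\circ(1\ox b)\circ(\tilde b\ox1)=(1\ox\tilde b)\circ(b\ox1)\circ(1\ox b). \]
Therefore $(s1)\circ s\circ(\tilde s1)=\tilde s\circ(s1)\circ s$. Take $s=(c,1,1)$ and $\tilde s=(c,\phi,\phi)$. In weights $(1,1,1)$, the $\cn$-component of this equation says that $\phi\ox1=1\ox\phi$ on $E^{\ox3}$, which is false.

(5) Let $g$ interchange the two basis vectors of $E$, and take $P^0=P^1=g\ox1$. This is an involution, but the two sides of the Yang--Baxter equation are $1\ox g\ox1$ and $g\ox1\ox1$.
\end{proof}

By (2) and (3), the bijections of Theorem~\ref{thm:comonad} extend neither to arbitrary skew cowarpings nor to a skew monoidal base. By (4), the acting category in Theorem~\ref{thm:general}(1) must in general depend on the braiding. By (5), the Yang--Baxter axiom is needed in the definition, although Theorems~\ref{thm:main} and~\ref{thm:general} show that it is redundant for comonads, for bialgebroids, and for the 2-categorical examples.

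\end{document}
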